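\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\scrI}{\mathcal{I}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\vn}{\varnothing}
\newcommand{\bul}{$\bullet$}

\newtheorem{dummy}{Dummy}[section]
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{theorem}[dummy]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}

\title{Component groups and modular induction theorems in Springer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group and $\nu\in G$ a unipotent element. The cohomology of the Springer fiber $F_{\nu,G}$, with any coefficients, carries commuting actions of the Weyl group $W_G$ and of the centralizer of $\nu$. The second action factors through the component group $A(\nu)$ of the centralizer in the adjoint group. An induction theorem compares this cohomology with its counterpart for a reductive subgroup containing $\nu$. Alvis and Lusztig \cite{AL,Lu1} proved such a theorem for Levi subgroups in characteristic zero. Treumann \cite{Tr} proved one in characteristic $p$ for the centralizer of an element of order $p$, provided that element lies in the identity component of the centralizer of $\nu$.

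This paper is about the remaining elements of order $p$. For these the answer depends on how $A(\nu)$ acts on the \emph{integral} cohomology of the Springer fiber, and most of our work goes into controlling that action.

\subsection{Induction theorems}
Fix a prime $p$ and an element $g\in G$ of order $p$ commuting with $\nu$. Let $C=\langle g\rangle$, let $Z$ be the identity component of the centralizer of $g$, and put
$$\scrI=\mathrm{Ind}_{W_Z}^{W_G}\Big(\bigoplus_i H^i(F_{\nu,Z};\bbF_p)\Big).$$

\begin{theorem}[Treumann, {\cite[Theorem 1.2]{Tr}}]
\label{thm:treumann}
If $Z_G(g)$ is connected and $g\in Z_G(\nu)^\circ$, then $\scrI$ has a $W_G$-stable filtration with $\gr^k\scrI\cong H^k(F_{\nu,G};\bbF_p)$.
\end{theorem}

For other $g$, it is remarked in \cite{Tr} that $\gr^k\scrI$ is some subquotient of $H^k(F_{\nu,G};\bbF_p)$. The conclusion of theorem \ref{thm:treumann} is in fact false whenever $g$ acts nontrivially on integral cohomology (proposition \ref{prop:criterion}). Our main theorem says which subquotient occurs.

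\begin{theorem}
\label{thm:main}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $p$ is odd.
\item[(b)] $p=2$, and for each simple factor of $G$ of type $B$, $C$ or $D$, either the corresponding factor of $A(\nu)$ has order two or $g$ has trivial image in it.
\end{enumerate}
Then $\scrI$ has a $W_G$-stable filtration with
$$\gr^k\scrI\;\cong\;\frac{H^k(F_{\nu,G};\bbF_p)^g}{(1+g+\cdots+g^{p-1})\,H^k(F_{\nu,G};\bbF_p)}$$
as $W_G$-modules, for every $k$.
\end{theorem}

Thus for odd $p$, and for every $p$ in the exceptional groups, no hypothesis on $\nu$, $g$ or $Z_G(g)$ is needed. If $g\in Z_G(\nu)^\circ$ we recover theorem \ref{thm:treumann}. For odd $p$, the cases in which $g$ acts nontrivially all come from exceptional factors.

One would like to delete condition (b) as well. I have been unable to prove or disprove the resulting statement. It remains open for $p=2$ in types $B$, $C$, $D$ when $|A(\nu)|>2$, apart from the further cases in remark \ref{rem:open}.

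\subsection{Permutation lattices}
Theorem \ref{thm:main} turns out to be equivalent to the following.

\begin{theorem}
\label{thm:perm}
Under the hypotheses of theorem \ref{thm:main}, for every $k$ we have $H^1(C,H^k(F_{\nu,G};\bbZ))=0$. Equivalently, $H^k(F_{\nu,G};\bbZ_p)$ has a basis permuted by $g$.
\end{theorem}

This is a graded relative of Lusztig's discretization of Springer fibers \cite{Lu2}. There the $K$-theory of $F_{\nu,G}$ is given a canonical basis permuted by $A(\nu)$, whose existence was proved by Bezrukavnikov and Mirkovi\'c \cite{BM}; see \cite{Ho} for the classical types. A permutation lattice can have graded pieces that are not permutation lattices, so theorem \ref{thm:perm} does not follow formally from that basis. Nor does it follow from the character-level comparison of $F_{\nu,G}$ with its fixed points, familiar from \cite{KL}. Another variant of the induction theorem, in characteristic zero, is due to Shoji \cite{Sh}.

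The proof has two ingredients. The first is a one-parameter degeneration which handles, uniformly in the type, a set of generators of $A(\nu)$. The second treats the groups $S_3$, $S_4$, $S_5$ using the blow-up relation of De Concini, Lusztig and Procesi \cite{DLP}, called the geometric modular law by Precup and Sommers \cite{PS}. Reducing to surfaces by this relation is the strategy of \cite{DLP}; see also \cite{AN}. We carry out the reduction we need by hand. The passage from Springer representations to equivariant localization is taken from \cite{Tr}. We run it with integer coefficients in order to keep track of parity, as in \cite{LL}.

\section{Springer glossary}
\label{sec:glossary}

Cohomology has coefficients in $\bbZ$ unless indicated. Write $\nu=\exp e$, and complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ in the Lie algebra $\fz$ of $Z$.

\begin{enumerate}
\item[\bul] $F_\nu=F_{\nu,G}$ is the variety of Borel subalgebras containing $e$.
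\item[\bul] $G_0$ is the centralizer of $h$, a connected group, and $B_0\subset G_0$ is a Borel subgroup.
\item[\bul] $\fg_2$ is the $2$-eigenspace of $\mathrm{ad}\,h$. The group $G_0$ has finitely many orbits on it \cite{Vi}, and the orbit $O$ of $e$ is open.
\item[\bul] $R$ is the stabilizer of $e$ in $G_0$. It is reductive and contains $g$. For adjoint $G$ we have $\pi_0(R)=A(\nu)$.
\item[\bul] $X=X_G$ is the smooth projective variety of Borel subalgebras containing both $e$ and $h$.
\item[\bul] $\Pi$ is the set of roots of $\fg_2$, partially ordered by adding positive roots of $G_0$. We call its elements \emph{boxes}. An \emph{ideal} is a downward closed subset $I\subset\Pi$, and $U_I\subset\fg_2$ is the $B_0$-stable sum of the root spaces not in $I$.
\item[\bul] $X_I=\{aB_0\in G_0/B_0\mid a^{-1}e\in U_I\}$.
\item[\bul] For a simple reflection $s$ of $G_0$, the \emph{defect} is $d_s(I)=|I\setminus sI|$. The stabilizer $P_I$ of $U_I$ is the parabolic subgroup generated by $B_0$ and the $s$ of defect zero.
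\item[\bul] $\bar X_I$ is the image of $X_I$ in $G_0/P_I$, and $\delta(I)=\dim G_0/P_I-|I|$.
\end{enumerate}

Because $O$ is open, $\bar X_I$ is the transverse zero locus of a section of a vector bundle of rank $|I|$. So it is empty or smooth of dimension $\delta(I)$, and $X_I$ is a $P_I/B_0$-bundle over it. The variety $X$ is a disjoint union of varieties $X_I$.

Say that a projective variety has \emph{property (S)} if its integral homology is free, vanishes in odd degrees, and is spanned by algebraic cycles. We quote the following from \cite[\S3, especially Theorem 3.9]{DLP}; parts (ii) and (iii) are also reviewed in \cite[\S3]{PS}.

\begin{theorem}[De Concini--Lusztig--Procesi]
\label{thm:dlp}
\mbox{}
\begin{enumerate}
\item[(i)] If $x\in\fg$ is nilpotent and $s\in G$ is semisimple with $\mathrm{Ad}(s)x\in\bbC x$, then the variety of $s$-stable Borel subalgebras containing $x$ has property (S).
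\item[(ii)] Every $X_I$ has property (S).
\item[(iii)] $F_\nu$ has a filtration by closed $R$-stable subvarieties whose successive differences are equivariant vector bundles over the varieties $X_I$ that make up $X$.
\end{enumerate}
\end{theorem}

We also use the tables of nilpotent classes \cite[\S13.1]{Ca}. For simple $G$, the group $A(\nu)$ is trivial in type $A$ and a $2$-group in types $B$, $C$, $D$. In the exceptional types it is a symmetric group $S_i$ with $i\le5$. The groups $S_4$ and $S_5$ occur only for $F_4(a_3)$ and $E_8(a_7)$.

\subsection{Lattices and localization}
If $M$ is a $C$-lattice, then $H^1(C,M)$ is the torsion subgroup of $M/(g-1)M$. By \cite{Re}, $M\otimes\bbZ_p$ is a sum of copies of $\bbZ_p$, $\bbZ_p[C]$ and $\bbZ_p[\zeta_p]$, and $\dim H^1(C,M)$ counts the summands of the last kind. Hence $H^1(C,M)=0$ if and only if $M\otimes\bbZ_p$ is a permutation module, and this property is preserved by tensor products. For a $C$-space $Y$ with free cohomology set
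$$n(Y)=\sum_k\dim_{\bbF_p}H^1(C,H^k(Y)),$$
and write $n(I)=n(X_I)$.

Let $t$ generate $H^2(BC)$. Inverting $t$ in the Borel spectral sequence and applying the localization theorem \cite{Qu} gives
\begin{equation}
\label{eq:ss}
E_2^{ij}=\hat H^i(C,H^j(Y))\Longrightarrow H^{i+j}_C(Y^g)[t^{-1}]
\end{equation}
for a finite-dimensional $C$-complex $Y$. Here $\hat H^i$ is Tate cohomology, which is $2$-periodic in $i$. If the cohomology of $Y^g$ is free and even, the abutment is zero in odd degrees and is $\bigoplus_jH^j(Y^g;\bbF_p)$ in each even degree.

\section{Some spaces inside a Springer fiber}
\label{sec:spaces}

\begin{lemma}
\label{lem:FX}
$n(F_\nu)\le n(X)$.
\end{lemma}

\begin{proof}
The pieces in theorem \ref{thm:dlp}(iii) have even compactly supported cohomology. So $H^*(F_\nu)$ has a $C$-stable filtration whose associated graded is $H^*(X)$, up to shifts. The dimension of $H^1(C,-)$ is subadditive in short exact sequences.
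\end{proof}

\begin{lemma}
\label{lem:torus}
Let $S\subset R$ be a torus commuting with $g$, and let $L=Z_G(S)$. If $n(X_L)=0$ then $n(X_G)=0$.
\end{lemma}

\begin{proof}
The fixed locus $X_G^S$ is a disjoint union of copies of $X_L$. Each copy is preserved by $g$, since $g$ lies in the connected group $L$. Take the Bia{\l}ynicki-Birula decomposition of $X_G$ for a generic cocharacter of $S$, and order the fixed components by the weight of a $G$-linearized ample line bundle. This gives a closed $g$-stable filtration whose pieces are affine space bundles over unions of components of $X_G^S$. Now argue as in lemma \ref{lem:FX}.
\end{proof}

\begin{lemma}
\label{lem:small}
Suppose all simple factors of $G_0$ have type $A$. Then $n(I)$ is a positive integer multiple of $n(\bar X_I)$, and $n(I)=0$ whenever $\delta(I)\le2$.
\end{lemma}

\begin{proof}
The cohomology of $P_I/B_0$ is generated by Chern classes of line bundles on $G_0/B_0$. These classes are fixed by $g$ because $G_0$ is connected. By Leray--Hirsch, the $C$-module $H^*(X_I)$ is a sum of shifted copies of $H^*(\bar X_I)$. This gives the first assertion and shows that $\bar X_I$ has property (S).

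Suppose $\delta(I)\le2$. Components of $\bar X_I$ moved by $g$ contribute free $C$-modules, and $g$ acts trivially on the top and bottom cohomology of the others. It remains to consider $H^2(Y)$, where $Y$ is a two-dimensional component on which $g$ acts nontrivially. For this we use a standard argument, as in \cite{Ed}.

The variety $X_I^g$ is a disjoint union of varieties of the same kind attached to $Z$, so it has no odd cohomology. It surjects onto $\bar X_I^g$, so every curve in $Y^g$ is rational. Thus the abutment of \eqref{eq:ss} for $Y$ vanishes in odd degrees.

By property (S) we have $H^i(Y,\mathcal O)=0$ for $i>0$, so the holomorphic Lefschetz formula provides a fixed point $y\in Y$. Restriction to $y$ shows that the row $j=0$ of \eqref{eq:ss} receives no differentials. The equivariant cycle class of $y$ shows that the row $j=4$ supports none. So the row $j=2$ survives, and $H^1(C,H^2(Y))=0$.
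\end{proof}

\section{The key lemmas and their consequences}

\subsection{Meridians}
Let $G$ be adjoint. Since $G_0$ is connected, the homomorphism $\pi_1(O)\to\pi_0(R)=A(\nu)$ is onto. A \emph{meridian} is an element of $A(\nu)$ conjugate to the image of a small loop around a $G_0$-orbit of codimension one in $\fg_2$. Such loops normally generate $\pi_1(O)$, because $\fg_2$ is simply connected and there are finitely many orbits. So the meridians generate $A(\nu)$.

\begin{lemma}
\label{lem:meridian}
If $\gamma$ is a meridian, then $H^*(X)/(\gamma-1)H^*(X)$ is torsion-free.
\end{lemma}

\begin{proof}
Let $\tilde\fg_2$ be the variety of pairs $(x,\fb)$, where $\fb$ is a Borel subalgebra containing $h$ and $x\in\fg_2\cap\fb$. It is a vector bundle over a disjoint union of flag varieties of $G_0$. The projection $\pi:\tilde\fg_2\to\fg_2$ is proper and $G_0$-equivariant, and over $O$ it is the bundle $G_0\times_RX$.

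Let $x$ lie on the orbit of codimension one that defines $\gamma$. Let $D$ be a small disc transverse to that orbit at $x$, with $D\setminus\{x\}\subset O$. By equivariance $\pi$ is transverse to $D$, so $Y=\pi^{-1}(D)$ is a complex manifold. It retracts onto $Y_0=\pi^{-1}(x)$. The variety $Y_0$ has property (S), by theorem \ref{thm:dlp}(i) applied to $x$ and to $s=\exp(zh)$ for generic $z\in\bbC$.

On each component of $Y$, say of complex dimension $d$, duality turns the sequence of the pair $(Y,Y\setminus Y_0)$ into
$$0=H^{2k+1}(Y)\to H^{2k+1}(Y\setminus Y_0)\to H_{2d-2k-2}(Y_0).$$
Hence $H^{2k+1}(Y\setminus Y_0)$ is torsion-free. But $Y\setminus Y_0$ is a bundle over a punctured disc with fiber $X$ and monodromy $\gamma$. Since $X$ has no odd cohomology, the Wang sequence identifies this group with $H^{2k}(X)/(\gamma-1)H^{2k}(X)$.
\end{proof}

\begin{corollary}
\label{cor:two}
If $p=2$ and $A(\nu)$ is $S_2$ or $S_3$, then $n(X)=0$.
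\end{corollary}

\begin{proof}
Every generating set of $S_2$ or $S_3$ contains a transposition, and all elements of order two are conjugate. So the image of $g$ is trivial or a meridian.
\end{proof}

\subsection{The modular law}
In this subsection $G$ is simply laced. Put $I^-=I\cap sI$ and $I^+=I\cup sI$, for a simple reflection $s$ that will be clear from context. The next lemma is an equivariant reading of \cite[Lemma 2.11]{DLP}.

\begin{lemma}
\label{lem:modular}
If $d_s(I)=1$, then $I^\pm$ are $s$-stable ideals and
$$2n(I)=n(I^-)+n(I^+).$$
\end{lemma}

\begin{proof}
Root strings in $\Pi$ have at most two elements. Therefore $U_I+sU_I$ and $U_I\cap sU_I$ are stable under the minimal parabolic $P_s$; these are $U_{I^-}$ and $U_{I^+}$. Let $Y^\pm$ be the image of $X_{I^\pm}$ in $G_0/P_s$.

The irreducible two-dimensional $P_s$-module $U_{I^-}/U_{I^+}$ defines a vector bundle on $Y^-$, and $e$ defines a section vanishing transversely along $Y^+$. The variety $X_I$ consists of the lines in this bundle that contain the section, so it is the blow-up of $Y^-$ along $Y^+$. Hence $n(I)=n(Y^-)+n(Y^+)$. Finally $X_{I^\pm}$ is a $\bbP^1$-bundle over $Y^\pm$, and Leray--Hirsch gives $n(I^\pm)=2n(Y^\pm)$.
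\end{proof}

Call $I$ \emph{bad} if $n(I)>0$, and \emph{good} otherwise. A box $\beta\notin I$ is \emph{addable} if $I\cup\{\beta\}$ is an ideal.

\begin{corollary}
\label{cor:rules}
\mbox{}
\begin{enumerate}
\item[(a)] If $d_s(I)=1$, then $I$ is bad if and only if $I^-$ or $I^+$ is bad.
\item[(b)] If $I$ is bad and $s$-stable, and $\beta$ is an addable box with $s\beta\ne\beta$, then $I\cup\{\beta\}$ is bad.
\item[(c)] Let $\Sigma$ be a set of simple reflections. Suppose a family of ideals contains $I^\pm$ whenever it contains $I$ and $d_s(I)=1$ with $s\in\Sigma$. If the family has a bad member, then it has a bad member with $d_s\ne1$ for all $s\in\Sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) holds because $n\ge0$. Part (b) is (a) applied to $I\cup\{\beta\}$. For (c), take a smallest ideal among those in the family at which $n$ is maximal.
\end{proof}

\section{The exceptional classes}
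\label{sec:exceptional}

In this section $p$ is arbitrary. In every case below $G_0$ has only factors of type $A$, so a bad ideal has $\delta\ge3$. We number simple roots as in Bourbaki, and write $[m]=\{1,\dots,m\}$.

\begin{proposition}
\label{prop:exceptional}
Every ideal is good for the classes $G_2(a_1)$, $F_4(a_3)$, $D_4(a_1)$ in $E_6$, $E_7(a_5)$ in $E_7$, and $E_8(b_5)$, $E_8(a_6)$, $E_8(b_6)$, $E_8(a_7)$.
\end{proposition}

For $G_2(a_1)$ we have $\dim G_0/B_0=1$. For $F_4(a_3)$ we have $\dim G_0/B_0=4$ and $\delta(\vn)=0$. Its only ideal of size one is $\{\alpha_2\}$, which is fixed by $s_{\alpha_4}$. So $\delta\le2$ always in these two cases. The rest of this section treats type $E$.

\subsection{The classes with component group $S_3$}
The weighted Dynkin diagrams have the label $2$ at the following nodes and $0$ elsewhere.
$$\begin{array}{c|ccccc}
 & D_4(a_1) & E_7(a_5) & E_8(b_5) & E_8(a_6) & E_8(b_6)\\ \hline
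\text{nodes} & 4 & 4,7 & 4,7,8 & 4,7 & 4,8\\
(m,l) & (3,0) & (3,1) & (3,1) & (3,2) & (4,1)
\end{array}$$
In each case $\Pi$ is the disjoint union of the posets $[2]\times[3]\times[m]$ and $[m]\times[l]$. For $E_8(b_5)$ there is also the isolated box $\alpha_8$. We ignore it, since $X_I$ is empty if $\alpha_8\in I$.

The simple reflections are $r$, acting on $[2]$; $s_1,s_2$, acting on $[3]$; $t_1,\dots,t_{m-1}$; and, when $l=2$, a reflection $u$ acting on $[l]$. The reflection $t_c$ exchanges $c,c+1$ in the first copy of $[m]$ and $m-c,m-c+1$ in the second.

Suppose some ideal is bad. By corollary \ref{cor:rules}(c) there is a bad ideal $I=I'\sqcup I''$, with $I'\subset[2]\times[3]\times[m]$, having no defect equal to $1$. Let $a\le4$ be the contribution of $SL_2\times SL_3$ to $\dim G_0/P_I$, let $b$ be the remaining contribution, and put $\kappa=|I'|-a$. Then
$$\delta(I)=b-|I''|-\kappa\ge3.$$

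A \emph{row} of $I'$ is its intersection with some $\{i\}\times[3]\times\{k\}$, and a \emph{layer} is its intersection with some $[2]\times[3]\times\{k\}$. The defect $d_{s_c}$ is the number of rows of length $c$. If $a=4$, there are at least two rows of each of the lengths $1$ and $2$, so $|I'|\ge6$. Inspecting the ideals of size at most two, we conclude that $\kappa\ge0$ unless $I'$ is
$$I_0=[1]\times[1]\times[2],$$
in which case $\kappa=-1$. Note also that $|I'|\ge6$ implies $\kappa\ge2$.

\emph{The case $m=3$.} The contribution of $SL_m$ to $b$ is at most $3$. The reflection $u$ contributes $1$ only if it moves $I''$, and then $|I''|\ge2$. So $b-|I''|\le3$, with equality only if $I''=\vn$ and both $t_1,t_2$ move $I$. In that event the layer sizes drop by at least two twice, so $|I'|\ge6$ and $\delta\le1$.

Hence $b-|I''|=2$ and $I'=I_0$. Since $d_{t_2}(I_0)=1$, we have $I''\ne\vn$. The equality $b-|I''|=2$ then forces $t_1$ to move $I$. But $t_1$ fixes $I_0$, so $d_{t_1}(I'')\ge2$ and $|I''|\ge4$, a contradiction.

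\emph{The case $m=4$.} Let $j=|I''|$, let $\ell_1\ge\dots\ge\ell_4$ be the layer sizes, and let $T$ be the set of $c$ with $d_{t_c}\ne0$. We have $d_{t_c}=\ell_c-\ell_{c+1}$, increased by one if $c=4-j$. Also $|I'|\ge\sum_{c\le 3} c(\ell_c-\ell_{c+1})$. Therefore
$$|I|\ge2\sum_{c\in T}c\quad(j=0,4),\qquad |I|\ge2\sum_{c\in T}c+2j-4\quad(j=1,2,3),$$
and in the second case $4-j\in T$.

If $|T|=3$, then $|I|\ge10$ and $\delta\le0$. If $|T|=2$, then $|I|\ge6$ and $b=5$, so $\delta\ge3$ forces $a=4$ and $|I|=|I'|=6$. The nonempty rows then have lengths $2,2,1,1$ and the layers have sizes $4,2,0,0$. This makes $I$ stable under $r$, contradicting $a=4$.

So $|T|\le1$. Then $b\le4$, with equality only for $T=\{2\}$. If $I'=I_0$ then $j=2$. Otherwise $\kappa\ge0$, and $\delta\ge3$ forces $j=0$, $T=\{c\}$ and $\kappa\le b-3$. It follows that $a\le3$ and $2c\le|I'|\le b$. Either $c=1$ and $I'$ is a single layer with $\kappa=0$, or $c=2$ and $I'$ has two equal layers of size two with $a=3$. We are left with three ideals:
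$$(I',j)=(I_0,2),\qquad([2]\times[1]\times[1],\,0),\qquad([1]\times[2]\times[2],\,0).$$

Regard $e$ as a trilinear form $e'$ on $\bbC^2\times\bbC^3\times\bbC^4$ together with a vector $v\in\bbC^4\setminus\{0\}$. Since $\delta([1]\times[1]\times[4])<0$, the linear form $e'(x,y,-)$ is nonzero whenever $x,y\ne0$. The three varieties $\bar X_I$ are now easy to describe.
\begin{enumerate}
\item[\bul] The first parametrizes $(x,y)\in\bbP^1\times\bbP^2$ and a plane $F$ with $v\in F\subset\ker e'(x,y,-)$. It is a $\bbP^1$-bundle over a smooth divisor of bidegree $(1,1)$, which is itself a $\bbP^1$-bundle over $\bbP^1$.
\item[\bul] The second parametrizes $(y,z)\in\bbP^2\times\bbP^3$ with $e'(-,y,z)=0$. It is a $\bbP^1$-bundle over $\bbP^2$.
\item[\bul] The third parametrizes $x\in\bbP^1$ and planes $Y\subset\bbC^3$, $F\subset\bbC^4$ with $e'(x,Y,F)=0$. Here $F$ is determined by $(x,Y)$, so the variety is $\bbP^1\times\bbP^2$.
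\end{enumerate}
In each case the cohomology is generated by tautological Chern classes, so $g$ acts trivially on it and $I$ is good. This is the desired contradiction.

\subsection{The class $E_8(a_7)$}
Here $\fg_2=\bbC^4\otimes\Lambda^2\bbC^5$ and $\dim G_0/B_0=16$. A box is a pair $(i,ab)$ with $i\in[4]$ and $1\le a<b\le5$, and $\Pi$ has the product order. An ideal is a chain $I=(I_1,I_2,I_3,I_4)$ of rows $I_1\supset I_2\supset I_3\supset I_4$. We write each row as a strict partition $\lambda$ with parts at most $4$, standing for the set of pairs $ab$ with $b-a\le\lambda_a$. For example, the row $31$ consists of the pairs $12,13,14,23$.

The simple reflections are $r_1,r_2,r_3$ and $t_1,\dots,t_4$, and $d_{r_i}=|I_i|-|I_{i+1}|$. The vector $(d_{t_1},\dots,d_{t_4})$ is the sum of the following contributions from the rows; the rows $\vn$ and $4321$ contribute zero.
$$\begin{array}{c|ccccccc}
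\text{row}&1&2&3&21&4&31&41\\
\text{defects}&0100&1010&2001&0020&3000&1011&2010\\ \hline
\text{row}&32&42&321&43&421&431&432\\
\text{defects}&0102&1101&0003&0200&1002&0101&0010
\end{array}$$
If $K\subset K'$ are rows differing by one pair, then by lemma \ref{lem:modular} the numbers
\begin{equation}
\label{eq:ap}
n(J,K,K,K),\ \ n(J,K',K,K),\ \ n(J,K',K',K),\ \ n(J,K',K',K')
\end{equation}
form an arithmetic progression for every $J\supset K'$. When $J=K'$, it extends to the left by $n(K,K,K,K)$.

\begin{lemma}
\label{lem:thin}
If $|I_2|\le1$, then $I$ is good.
\end{lemma}

\begin{proof}
The constant ideals with rows $\vn$, $1$, $2$ have $\delta=0,2,0$ respectively. By \eqref{eq:ap}, the ideals $(1,\vn,\vn,\vn)$ and $(2,1,1,1)$ are good. Applying corollary \ref{cor:rules}(a) to the first, with $s=t_2$, shows that $(2,\vn,\vn,\vn)$ is good.

Fix $K\in\{\vn,1\}$ and put $\phi(J)=n(J,K,K,K)$. By corollary \ref{cor:rules}(c) with $\Sigma=\{t_1,t_3,t_4\}$, to show $\phi=0$ it suffices to treat $J=\vn,1,21,4,32,321,43,4321$. The first two are done, and the last three have $\delta\le2$.

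From $\phi(2)=0$ we get $\phi(21)=\phi(3)=0$ using $t_1$ and $t_3$, and then $\phi(4)=0$ using $t_4$. The modular law also gives
\begin{gather*}
2\phi(31)=\phi(21)+\phi(32)=\phi(21)+\phi(41),\\
2\phi(41)=\phi(4)+\phi(42),\qquad 2\phi(42)=\phi(32)+\phi(43).
\end{gather*}
Thus $4\phi(32)=\phi(32)$, and $\phi=0$. The ideals $(J,1,\vn,\vn)$ and $(J,1,1,\vn)$ are now good by \eqref{eq:ap}.
\end{proof}

Suppose some ideal is bad, and call the bad ideals of largest size \emph{extreme}. This size is at most $13$, since $\delta(I)\le16-|I|$. Corollary \ref{cor:rules} has two consequences for an extreme ideal $I$.

\begin{enumerate}
\item[(E1)] No simple reflection fixes $I$ and moves an addable box. In particular the rows of $I$ decrease strictly, as one sees from the first $i$ with $I_i=I_{i+1}$.
\item[(E2)] If $d_s(I)=1$, then $I^-$ is bad. Adding to $I^-$ any addable box moved by $s$ gives another extreme ideal. We call this an \emph{$s$-move}.
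\end{enumerate}

Choose an extreme $I$ with $(|I_4|,|I_3|,|I_2|)$ lexicographically largest. The $r_i$-moves preserve this choice. Call the boxes of $I\setminus sI$ the \emph{defect boxes} of $s$. Since no move can transfer a box to a later row, we also have:

\begin{enumerate}
\item[(E3)] Suppose $t_j$ raises an addable box $(i,ab)$. Then either $d_{t_j}(I)\ge2$, or there is exactly one defect box, and it equals $(i-1,ab)$ or lies in a row of index at least $i$.
\end{enumerate}

As the rows decrease strictly and $|I|\le13$, the following six cases are exhaustive.

\smallskip
\emph{Case 1: $I=(J,2,1,\vn)$.} By (E2) for $r_2$, the ideal $(J,1,1,\vn)$ is bad, contrary to lemma \ref{lem:thin}.

\smallskip
\emph{Case 2: $I=(J,K,1,\vn)$ with $|K|\ge3$.} Both $t_1$ and $t_3$ raise the addable box $(3,13)$. If $(2,13)$ is a defect box for one of them, the row $K$ already contributes at least $2$ to that defect. So (E3) gives $d_{t_1},d_{t_3}\ge2$. The table leaves $(J,K)=(41,21)$ and $(41,31)$. In the first case $t_4$ fixes $I$ and moves the addable box $(2,14)$. In the second an $r_1$-move gives $(32,31,1,\vn)$, which has $d_{t_1}=1$. Both are contradictions.

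\smallskip
\emph{Case 3: $I_4=\vn$ and $|I_3|\ge2$.} Applying (E3) to the box $(4,12)$ gives $d_{t_2}\ge2$. The table leaves $(42,32,2,\vn)$, and $(43,K,2,\vn)$ with $K\in\{3,21,4,31\}$. An $r_1$-move takes the first to $(321,32,2,\vn)$, which has $d_{t_2}=1$.

For the others, $t_4$ moves the addable box $(1,34)$, so (E1) excludes $K=21$ and $K=4$. If $K=3$, a $t_4$-move gives $(431,2,2,\vn)$, contrary to (E1). If $K=31$, a $t_4$-move gives $(431,21,2,\vn)$ and then a $t_2$-move gives $(421,21,2,1)$, contrary to the choice of $I$.

\smallskip
\emph{Case 4: $I=(J,K,2,1)$ with $|K|=3$.} By (E2) for $r_2$, the ideal $(J,2,2,1)$ is bad. But $(J,1,1,1)$ is good by lemma \ref{lem:thin}. Also $(J,2,2,2)$ is good by (E1), since it has the same size as $I$. This contradicts \eqref{eq:ap}. The argument excludes every extreme ideal of this form.

\smallskip
\emph{Case 5: $I=(J,K,2,1)$ with $|K|=4$ and $|J|\in\{5,6\}$.} If $K=4$, then $J$ is $41$ or $42$, and the box $(3,14)$ violates (E3) for $t_4$. So $K=31$. If $|J|=5$, an $r_1$-move arranges $J=41$. A $t_4$-move then gives $(42,21,2,1)$, which was excluded in case 4.

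So $J$ is $42$ or $321$, and $|I|=13$. By (E1), the ideals $(J,32,1,1)$ and $(J,3,3,1)$ are good. Corollary \ref{cor:rules}, applied with $r_3$, $t_3$, $r_3$, $r_2$ in turn, shows that
$$(J,31,1,1),\quad(J,3,1,1),\quad(J,3,2,1),\quad(J,2,2,1)$$
are bad. But $(J,1,1,1)$ is good and $\delta(J,2,2,2)\le1$, contradicting \eqref{eq:ap}.

\smallskip
\emph{Case 6: the rows have sizes $5,4,3,1$.} An $r_1$-move arranges $I_1=41$. If $I_3=21$, then by (E2) the ideal $(41,21,21,1)$ is bad; it is fixed by $r_2$ and $t_4$. If $I_3=3$, an $r_2$-move arranges $I_2=4$, and by (E2) the ideal $(4,4,3,1)$ is bad; it is fixed by $r_1$ and $t_3$. In both cases $\delta\le16-12-2=2$, a contradiction.

\smallskip
This proves proposition \ref{prop:exceptional}. \qed

\section{Induction theorems}

\begin{proof}[Proof of theorem \ref{thm:perm}]
By lemma \ref{lem:FX} it suffices to show $n(X)=0$. We use induction on the semisimple rank. The variety $X$ is a product over the simple factors of the adjoint group, and permutation modules are closed under tensor products. So we may assume $G$ is simple and adjoint. If $g$ has trivial image in $A(\nu)$, it acts trivially on $H^*(X)$ and we are done.

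Otherwise $p$ divides $|A(\nu)|$. If $G$ is classical, then $p=2$ and $A(\nu)=S_2$ by hypothesis, so corollary \ref{cor:two} applies. If $G$ is exceptional, that corollary covers $S_2$, and $S_3$ when $p=2$. Proposition \ref{prop:exceptional} covers $S_4$ and $S_5$.

It remains to treat $A(\nu)=S_3$ and $p=3$. Suppose $R^\circ$ is not a torus. An automorphism of finite order of a nonzero semisimple Lie algebra has a nonzero reductive fixed subalgebra, so $g$ centralizes a nontrivial torus of $R$. The centralizer of that torus is a proper Levi subgroup. The induction hypothesis applies to it because $p$ is odd, and lemma \ref{lem:torus} finishes this case.

By the tables \cite[\S13.1]{Ca}, the classes with $A(\nu)=S_3$ and $R^\circ$ a torus are $G_2(a_1)$, $D_4(a_1)$ in $E_6$, $E_7(a_5)$ in $E_7$, $E_8(b_5)$, $E_8(a_6)$ and $E_8(b_6)$. All of them are in proposition \ref{prop:exceptional}.
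\end{proof}

The next statement needs no hypothesis on $G$, $\nu$ or $p$.

\begin{proposition}
\label{prop:criterion}
The module $\scrI$ has a $W_G$-stable filtration such that $\gr^k\scrI$ is a subquotient of $\hat H^0(C,H^k(F_\nu))$. Moreover:
\begin{enumerate}
\item[(i)] The conclusion of theorem \ref{thm:main} holds if and only if $n(F_\nu)=0$.
\item[(ii)] The conclusion of theorem \ref{thm:treumann} holds if and only if $g$ acts trivially on $H^*(F_\nu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the monodromy construction of the Springer action \cite{Sl,Ro}, in the equivariant form explained in \cite[\S\S4--5]{Tr}. Let $\ft$ be a Cartan subalgebra of $\fz$; it is also one of $\fg$. Let $\mathcal S=e+\ker(\mathrm{ad}\,f)$ be the Slodowy slice, and let $\chi:\mathcal S\to\ft/W_G$ be the adjoint quotient. Over $\ft^{\rm reg}/W_G$, the map $\chi$ is a $C$-equivariant fiber bundle, with fiber $Y$ equivariantly homotopy equivalent to $F_\nu$. The bundle becomes equivariantly trivial over $\ft^{\rm reg}$, and its monodromy is the Springer action. Thus \eqref{eq:ss} for $Y$ is a spectral sequence of $W_G$-modules.

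The fixed locus $\mathcal S^g$ is the Slodowy slice of $e$ in $\fz$. The restriction of $\chi$ to it is the adjoint quotient for $Z$ followed by $\ft/W_Z\to\ft/W_G$. Over $\ft^{\rm reg}/W_G$ this last map is the covering with fiber $W_G/W_Z$. Hence
$$H^*(Y^g)\cong\mathrm{Ind}_{W_Z}^{W_G}H^*(F_{\nu,Z}).$$
This is free and even, so the abutment of \eqref{eq:ss} in total degree zero is $\scrI$. The terms of total degree zero are $E_2^{-k,k}\cong\hat H^0(C,H^k(F_\nu))$, for $k$ even. This gives the filtration.

Write $M^k=H^k(F_\nu)$, so that $M^k/p=H^k(F_\nu;\bbF_p)$. There is an exact sequence of $W_G$-modules
$$0\to\hat H^0(C,M^k)\to\hat H^0(C,M^k/p)\to H^1(C,M^k)\to0,$$
whose middle term is the module displayed in theorem \ref{thm:main}. If $n(F_\nu)=0$, then $E_2$ is concentrated in even total degree, so the spectral sequence degenerates and $\gr^k\scrI\cong\hat H^0(C,M^k/p)$. If $n(F_\nu)>0$, then $\dim\scrI<\sum_k\dim\hat H^0(C,M^k/p)$. This proves (i).

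If $g$ acts trivially, then $n(F_\nu)=0$ and $\hat H^0(C,M^k/p)=M^k/p$. If it does not, then $\dim\scrI\le\sum_k\mathrm{rank}\,(M^k)^g<\sum_k\mathrm{rank}\,M^k$. This proves (ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Combine theorem \ref{thm:perm} with proposition \ref{prop:criterion}(i).
\end{proof}

\begin{remark}
\label{rem:open}
The proof gives somewhat more than (b) when $p=2$. By lemma \ref{lem:meridian}, it is enough that in each factor of type $B$, $C$ or $D$ the image of $g$ be trivial or a meridian. By lemma \ref{lem:torus}, it is enough to check this in the centralizer of any torus of $R$ that commutes with $g$. Meridians generate $A(\nu)$, but the vanishing of $H^1$ for the generators of a group does not imply its vanishing for their products. That is the gap in the remaining case.
\end{remark}

\begin{remark}
Here are two examples not covered by theorem \ref{thm:treumann}. The first is the one excluded at the end of \cite{Tr}: take $G=Sp(4)$, $p=2$, $Z=SL(2)\times SL(2)$, and $\nu$ regular in $Z$. Then $F_\nu$ is a chain of three lines, and $g$ exchanges the outer two. The module $\scrI$ has dimension two. Its graded pieces are $H^0$ and the line in $H^2$ that comes from the middle component.

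For the second, take $G=E_8$, $p=5$, $Z$ of type $A_4\times A_4$, and $\nu$ regular in $Z$, so that $\nu$ has type $E_8(a_7)$. Theorem \ref{thm:main} filters the $48384$-dimensional permutation module $\bbF_5[W_G/(S_5\times S_5)]$, with graded pieces $\hat H^0(C,H^k(F_\nu;\bbF_5))$.
\end{remark}

\end{document}
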